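\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\Res}{Res}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}

\begin{document}
\title{\Large Tautological rings of fake quaternionic planes\\ and sums of hyperbolic cotangents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Prigge proved that the tautological ring has Krull dimension zero for all but finitely many smooth manifolds homotopy equivalent to $\HH P^2$. His argument rests on rational models for classifying spaces of tangential fibrations and on a machine computation.

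We give a proof that uses neither. The Leray--Hirsch theorem and the family signature theorem reduce the statement to one identity between hyperbolic cotangents, which we analyse by hand.
\end{abstract}

\section{Introduction}

For a closed, oriented, smooth manifold $M^d$, write $\pi:E\to B=\B\Diff^+(M)$ for the universal $M$-bundle and $T_\pi E$ for its tangent bundle along the fibres. The generalized Miller--Morita--Mumford classes
\[
\kappa_c=\int_\pi c(T_\pi E)\in H^*(B;\Q),\qquad c\in H^*(\B\SO(d);\Q),
\]
generate a subalgebra $R^*(M)$, the \emph{tautological ring} of $M$. Three kinds of argument are available for estimating its size.
\begin{itemize}
\item[(i)] The homotopy type of the fibre forces relations. Randal-Williams \cite{RW18} obtains such relations from trace identities, and Berglund \cite{Ber17,Ber20} from rational models.
\item[(ii)] The signature theorem for families \cite{At69,RW22} constrains the classes $\kappa_{L_k}$. It was applied to tautological rings in \cite{GGRW17}.
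\item[(iii)] Torus actions detect classes that are not nilpotent \cite{RW18}.
\end{itemize}

Infinitely many closed smooth manifolds are homotopy equivalent to $\HH P^2$ \cite{EK62,Hsi66}. Kramer and Stolz showed that the Pontrjagin number $\lambda=\int_Mp_1^2$ determines such a manifold up to diffeomorphism \cite[Cor.\,B]{KS07}. By combining (i) and (ii), Prigge \cite{Pri23} obtained the following result, of which we give a new proof.

\begin{thmL}[Prigge]\label{A}
Up to diffeomorphism, only finitely many closed smooth manifolds $M\simeq\HH P^2$ have $\Kdim R^*(M)\neq0$.
\end{thmL}

The proof in \cite{Pri23} uses Berglund's models to express the classes $\kappa_{L_k}$ as polynomials in eight variables and one parameter. A Macaulay2 computation with $L_3,\dots,L_{10}$ shows that the ideal they generate has dimension zero for particular values of the parameter, and semicontinuity finishes the argument. We keep Prigge's idea of varying the Pontrjagin number, and in different coordinates we keep his ideal. The two substantial steps are replaced.

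First, the class $p_1(T_\pi E)$ generates $H^*(E)$ over $H^*(B)$. The eight variables can therefore be read off from the Leray--Hirsch theorem on $\B\Diff^+(M)$ itself (Section~\ref{universal}). No auxiliary classifying space, rational model or information on homotopy self-equivalences is needed. Second, a common zero of the $\kappa_{L_k}$ gives an identity that looks like the signature formula for a torus action with three fixed points, some of which may have collided. We show in Section~\ref{signature} that a non-trivial identity of this kind forces $\lambda$ to be an algebraic number. The Nullstellensatz over $\Q(\lambda)$ then gives Theorem~\ref{A}. Section~\ref{exceptions} comments on the exceptional values.

The way we handle this identity is borrowed from the theory of circle actions. Sending a parameter to infinity in a fixed point formula goes back to Atiyah and Hirzebruch \cite{AH70}, and comparing the terms of smallest weight is a standard device, see for example \cite{LM17,Jan21}. Actions with three fixed points are studied in \cite{Kus14,Jan21,Wie23}. Our weights are complex numbers and need not come from an action, so we use none of the results of these papers.

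\section{Preliminaries}

\subsection{The L-polynomials}
Cohomology is taken with rational coefficients. Let $Q(u)=1+u/3-u^2/45+\cdots$ be the power series with $Q(z^2)=z\coth z$. If $p_1,\dots,p_4$ are the elementary symmetric functions of $u_1,\dots,u_4$ and $p_i=0$ for $i>4$, then Hirzebruch's polynomials satisfy
\begin{equation}\label{Ldef}
\cL(t):=\sum_{k\geq0}L_k(p_1,\dots,p_k)\,t^{2k}=\prod_{j=1}^4Q(t^2u_j).
\end{equation}
We need the following entries of the table in \cite[\S1.5]{Hir66}, where the dots stand for monomials with at least three factors:
\begin{equation}\label{table}
\begin{aligned}
45L_2&=7p_2-p_1^2, & 14175L_4&=381p_4-71p_3p_1-19p_2^2+\cdots,\\
945L_3&=62p_3-13p_2p_1+\cdots, & 467775L_5&=5110p_5-919p_4p_1-336p_3p_2+\cdots.
\end{aligned}
\end{equation}

\subsection{Hyperbolic cotangents}
For $\operatorname{Re}z>0$ there is the expansion $\coth z=\sum_{i\in\Z}e^{-2|i|z}$. Put $\phi=\log\coth$, so that $\phi'(z)=-2/\sinh 2z$. For $r\geq1$ the derivative $\phi^{(r)}$ is a rational function of $e^z$, has parity $(-1)^r$, and tends to $0$ as $\operatorname{Re}z\to\pm\infty$.

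\begin{lem}\label{three}
Suppose that $\sum_{i=1}^mC_i\coth(\alpha_it)\coth(\beta_it)=0$ for all $t>0$, where $m\leq3$, $C_i\in\C^\times$ and $\alpha_i,\beta_i>0$. Then the unordered pair $\{\alpha_i,\beta_i\}$ is independent of $i$.
\end{lem}
\begin{proof}
Expand in powers of $z=e^{-2t}$. Let $\alpha$ be the smallest of the $2m$ numbers, and let it occur $k_i$ times in the $i$-th pair. The coefficients of $1$ and $z^\alpha$ give $\sum C_i=\sum C_ik_i=0$. So either the $k_i$ are all equal, or $m=3$ and they are pairwise distinct.

In the first case divide by $\coth^{k_1}(\alpha t)$. If one factor remains in each term, repeat the argument. The multiplicities now lie in $\{0,1\}$, so they are again equal and we are done. In the second case the $k_i$ are $2,1,0$, and the relation is a multiple of
\[
\coth^2(\alpha t)-2\coth(\alpha t)\coth(\beta t)+\coth(\gamma t)\coth(\delta t)=0,\qquad \beta,\gamma,\delta>\alpha.
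\]
If $\beta\neq2\alpha$, the coefficient of $z^{2\alpha}$ on the left is at least $8-4>0$. If $\beta=2\alpha$, the first two terms add up to $-1$ while the third exceeds $1$. So this case does not occur.
\end{proof}

\section{The universal bundle}\label{universal}

Let $M\simeq\HH P^2$ be oriented so that its signature is $1$, and put $\lambda=\int_Mp_1^2$. The signature theorem gives $7\int_Mp_2=45+\lambda$. As $7$ does not divide $45$, we have $\lambda\neq0$. From now on $p_i$ and $e$ denote the Pontrjagin and Euler classes of $T_\pi E$, and we put $x=p_1$.

\begin{prop}\label{model}
There are classes $a_1,a_2,a_3,b_1,b_2,c_1,c_2,c_3\in H^*(B)$, each of degree four times its index, such that
\[
H^*(E)=H^*(B)[x]/(f),\qquad f=x^3+a_1x^2+a_2x+a_3,
\]
and
\begin{equation}\label{classes}
\begin{aligned}
p_1&=x, & p_2&=\frac{45+\lambda}{7\lambda}\,x^2+b_1x+b_2,\\
p_3&=c_1x^2+c_2x+c_3,\qquad & p_4&=e^2,\qquad e=f'(x)/\lambda.
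\end{aligned}
\end{equation}
The fibre integral of $g\in H^*(B)[x]$ is $\lambda$ times the coefficient of $x^2$ in the remainder of $g$ modulo $f$.
\end{prop}
\begin{proof}
Since $\lambda\neq0$, the classes $1,x,x^2$ restrict to a basis of the cohomology of each fibre. By the Leray--Hirsch theorem they form a basis of $H^*(E)$ over $H^*(B)$, and their fibre integrals are $0,0,\lambda$. Writing $x^3$, $p_2$ and $p_3$ in this basis gives everything except the formula for $e$.

That formula is known \cite{Pri19}, and here is a direct proof. We have $H^*(E\times_BE)=H^*(E)[\tilde x]/(f(\tilde x))$, where $\tilde x$ comes from the second factor. The Thom class of the fibrewise diagonal defines a class $\Delta\in H^8(E\times_BE)$. It integrates to $1$ along the second factor, restricts to $e$ on the diagonal, and is annihilated by $\tilde x-x$. Hence $\lambda\Delta=g(\tilde x)$ for a monic quadratic polynomial $g$ over $H^*(E)$. The monic cubic $(X-x)g(X)$ vanishes at $\tilde x$, so it equals $f(X)$. Therefore $\lambda e=g(x)=f'(x)$.
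\end{proof}

In particular, $R^*(M)$ is contained in the subalgebra generated by these eight classes. It suffices to show that they are nilpotent.

\section{Consequences of the family signature theorem}\label{signature}

We use the following case of the family signature theorem.

\begin{thm}[{\cite{At69}, \cite[Thm 2.6]{RW22}}]\label{FST}
Let $\pi:E\to B$ be an oriented smooth bundle with closed fibre $M^{4n}$. If $\pi_1(B)$ acts trivially on $H^{2n}(M;\Q)$, then $\int_\pi L_k(T_\pi E)=0$ for all $k>n$.
\end{thm}

It applies to our bundle because $H^4(M)$ is spanned by the restriction of $x$. Now treat $\lambda$ and the eight classes as indeterminates, and let
\[
S=\Q[\lambda^{\pm1}][a_1,a_2,a_3,b_1,b_2,c_1,c_2,c_3],
\]
graded with $\lambda$ in degree $0$. The formulas of Proposition~\ref{model} define elements $p_1,\dots,p_4$ of $S[x]/(f)$ and an $S$-linear map $\int:S[x]/(f)\to S$. The polynomials $K_k=\int L_k(p)$ are homogeneous, with $K_0=K_1=0$ and $K_2=1$. The ideal $J=(K_3,K_4,\dots)$ is our version of Prigge's Hirzebruch ideal.

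\subsection{The weights of a zero}
Until Section~\ref{mainproof} we fix a number $\lambda\in\C^\times$ and a zero of $J$ in $\C^8$ for this value of $\lambda$. Then $f$ is a complex cubic, the $p_i$ lie in $A=\C[x]/(f)$, and the equations $K_k=0$ combine to
\begin{equation}\label{master}
\int\cL(t)=\lambda\sum_{f(\xi)=0}\Res_{x=\xi}\frac{\cL(t)}{f(x)}\,dx=t^4.
\end{equation}

Let $\xi$ be a root of $f$ of multiplicity $m$, put $\ep=x-\xi$, and let $A_\xi=\C[\ep]/(\ep^m)$ be the corresponding factor of $A$. Split the polynomial
\[
P(u)=u^4-p_1u^3+p_2u^2-p_3u+p_4
\]
into linear factors over a finite-dimensional local $\C$-algebra $A'_\xi\supset A_\xi$. For instance, take a local factor of the splitting algebra, which is free over $A_\xi$. We extend linear forms from $A_\xi$ to $A'_\xi$ arbitrarily.

Let $r$ of the four roots of $P$ be nilpotent. The other roots are units, hence squares $y_1^2,\dots,y_{4-r}^2$. Write $y_j=w_j+n_j$ with $w_j\in\C^\times$ and $n_j$ nilpotent. We call the $w_j$ the \emph{weights at $\xi$}; their signs are at our disposal. By \eqref{Ldef},
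\begin{equation}\label{factor}
\cL(t)=\cL_0(t)\prod_{j=1}^{4-r}ty_j\coth(ty_j)
\end{equation}
over $A'_\xi$. Here $\cL_0$ comes from the nilpotent roots and is an even polynomial with $\cL_0-1$ nilpotent. Functions of $ty_j$ are defined by their finite Taylor expansions in $n_j$.

Since $p_1=x$, we have $\xi=\sum w_j^2$. Since $p_4=(f'/\lambda)^2$, there are two possibilities.
\begin{itemize}
\item[(a)] If $\xi$ is simple, then $r=0$. We choose the signs so that $w_1w_2w_3w_4=f'(\xi)/\lambda$.
\item[(b)] If $\xi$ is multiple, then $p_4=0$ in $A_\xi$, and so $r\geq1$.
\end{itemize}

\subsection{Cubics with a simple root}
Suppose that $f$ has a simple root. Choose a basis $\gamma_1,\dots,\gamma_n$ of the subgroup of $\C$ generated by the weights at all the roots. Each weight then becomes a non-zero integral linear form on $\C^n$, which takes its original value at the point $\gamma=(\gamma_1,\dots,\gamma_n)$.

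\begin{lem}\label{identity}
There is an identity $\sum_\xi F_\xi=1$ of meromorphic functions on $\C^n$, with one term for each distinct root of $f$, where
\[
F_\xi=\prod_{j=1}^4\coth w_j
\qquad\text{or}\qquad
F_\xi=\Big(C_0+\sum_{j=1}^{4-r}C_j\,\phi^{(r)}(w_j)\Big)\prod_{j=1}^{4-r}\coth w_j
\]
according as $\xi$ is simple or double. The $C_j$ are constants, and $C_0=0$ if $r$ is odd.
\end{lem}
\begin{proof}
By (a), a simple root contributes $t^4\prod\coth(tw_j)$ to \eqref{master}. At a double root let $\bar\cL=t^{4-r}\prod w_j\coth(tw_j)$ be the reduction of $\cL$ modulo $\ep$. Since $\ep^2=0$, we have $\cL=\bar\cL\cdot\big(1+\log(\cL/\bar\cL)\big)$, and by \eqref{factor}
\[
\log(\cL/\bar\cL)=\log\cL_0(t)+\sum_j\Big(\log(y_j/w_j)+\sum_{i\geq1}\frac{n_j^i}{i!}\,t^i\phi^{(i)}(tw_j)\Big).
\]
So this root contributes $t^{4-r}\prod\coth(tw_j)$ times a finite $\C$-linear combination of even powers of $t$ and of the functions $t^i\phi^{(i)}(tw_j)$ with $i\geq1$.

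The functions $t,e^{\gamma_1t},\dots,e^{\gamma_nt}$ are algebraically independent over $\C$. We may therefore replace $\gamma_1t,\dots,\gamma_nt$ in \eqref{master} by independent variables and then take the coefficient of $t^4$.
\end{proof}

\begin{prop}\label{simple}
If $f$ has a simple root, then $\lambda$ is rational.
\end{prop}
\begin{proof}
Let $\xi_1$ be a simple root and let $\xi_2,\xi_3$ be the other two, possibly equal. Let $q_i$ be the sum of the squares of the weights at $\xi_i$, and for simple $\xi_i$ let $e_i$ be their product. The rational function
\[
\rho=\frac{(q_1-q_2)(q_1-q_3)}{e_1}
\]
on $\C^n$ has rational coefficients, is homogeneous of degree $0$, and satisfies $\rho(\gamma)=\lambda$ by (a). It is enough to show that $\rho$ is constant.

Suppose it is not. Then $\rho$ has a pole along a hyperplane $h=0$, where $h$ is a weight at $\xi_1$. Call a weight \emph{transverse} if it is not a multiple of $h$, and let $d_\xi$ be the number of transverse weights at $\xi$. Some weight is transverse, as $\rho$ is not constant. We will show that $d_\xi=2$ for every root and that the numerator of $\rho$ cancels the pole.

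\smallskip\noindent
\emph{Step 1: $h$ divides $e_i$ for every simple root $\xi_i$.}
We may assume that there are three simple roots. The terms of degree $-4$ and $-2$ in the expansion of Lemma~\ref{identity} at the origin give $\sum1/e_i=\sum q_i/e_i=0$. Hence $\rho=\sum_i(q_i-q_2)(q_i-q_3)/e_i=\sum_iq_i^2/e_i$. So $\rho$ is symmetric in the three roots, and each $e_i$ is a denominator for it.

\smallskip\noindent
\emph{Step 2: each $d_\xi$ is $0$ or $2$.}
Choose a real vector $v$ with $h(v)=0$ on which no transverse weight vanishes. Translate the identity $\sum F_\xi=1$ by $sv$ and let $s\to\infty$. For transverse $w$ we have $\coth w\to\pm1$ and $\phi^{(r)}(w)\to0$. In the limit we get $\sum G_\xi=1$, where $G_\xi$ is a function of $h$ alone and has parity $(-1)^{d_\xi}$.

No $G_\xi$ is constant. For a simple root this follows from Step 1, and for a double root it then follows from $\sum G_\xi=1$. In particular, every root has a weight that is not transverse, so $d_\xi<4$. The even $G_\xi$ add up to $1$, so there are at least two of them. This leaves at most one odd $G_\xi$, and it would have to vanish. Thus every $d_\xi$ is even.

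\smallskip
If $d_\xi=2$, let $\alpha_\xi,\beta_\xi$ be the transverse weights at $\xi$. Then $h^2F_\xi$ has no pole along $h=0$, and
\begin{equation}\label{leading}
(h^2F_\xi)\big|_{h=0}=C_\xi\coth\alpha_\xi\coth\beta_\xi
\end{equation}
for a constant $C_\xi$. For a simple root this is clear, and $C_\xi\neq0$. A double root with $d_\xi=2$ has at least three weights, so $r=1$ and exactly one weight is a multiple of $h$. In that case \eqref{leading} holds because $\phi'$ has a simple pole at $0$.

\smallskip\noindent
\emph{Step 3: each $d_\xi$ is $2$.}
Suppose that $d_\xi=0$ for some $\xi$. If $\xi$ is simple, then $F_\xi$ has a pole of order four along $h=0$, and this can only be cancelled by a second root without transverse weights. So whether $\xi$ is simple or double, the transverse weights all belong to one root $\eta$, and $\eta$ is simple. But then $F_\eta=1-\sum_{\xi\neq\eta}F_\xi$ is a function of $h$ alone, although it has a pole along the kernel of a transverse weight. This is impossible.

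\smallskip\noindent
\emph{Step 4: the pole cancels.}
Multiply $\sum F_\xi=1$ by $h^2$ and restrict to $h=0$. By \eqref{leading} we get $\sum C_\xi\coth\alpha_\xi\coth\beta_\xi=0$. All $C_\xi$ are non-zero, because at a double root $C_\xi=0$ would leave a single non-zero term. Restrict further to the line through $v$ and apply Lemma~\ref{three} to the numbers $|\alpha_\xi(v)|$ and $|\beta_\xi(v)|$. This gives $q_1(v)=q_2(v)=q_3(v)$. The admissible vectors $v$ are Zariski dense in the hyperplane, so $h$ divides $q_1-q_2$ and $q_1-q_3$. Since $h$ divides $e_1$ exactly twice, $\rho$ has no pole along $h=0$, a contradiction.
\end{proof}

\subsection{Cubics with a triple root}

\begin{prop}\label{triple}
If $f$ has a triple root, then either $\lambda$ is algebraic or all eight coordinates of the zero vanish.
\end{prop}
\begin{proof}
Here $A=\C[\ep]/(\ep^3)$, and $\int$ is $\lambda$ times the coefficient of $\ep^2$. Since $J$ is homogeneous, we may rescale the zero so as to multiply all weights by a given non-zero complex number. We use this to arrange that distinct integral combinations of the weights have distinct real parts, and we choose signs so that $\operatorname{Re}w_j>0$. Put $I(g)=\int y_1\cdots y_{4-r}\,g$. Then \eqref{master} reads
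\begin{equation}\label{Ieq}
I\Big(\cL_0(t)\prod_j\coth(ty_j)\Big)=t^r.
\end{equation}
As $t\to+\infty$ the cotangents tend to $1$ exponentially fast, so the polynomial $I(\cL_0(t))$ equals $t^r$. Thus $r$ is even, and by (b) it is $4$ or $2$.

\smallskip\noindent
\emph{The case $r=4$.}
All $p_i$ are nilpotent, so $f=x^3$ and $b_2=c_3=0$. Moreover, $p_4$ and all products of three Pontrjagin classes vanish. By \eqref{table}, the equations $K_5=K_4=K_3=0$ become
\[
b_1c_2=0,\qquad 71c_2+19b_1^2=0,\qquad 62c_1=13b_1.
\]
Hence $b_1=c_2=c_1=0$.

\smallskip\noindent
\emph{The case $r=2$.}
By Hensel's lemma and $p_4=0$, we have $P(u)=u(u-\nu)(u-y_1^2)(u-y_2^2)$, where $\nu\in\ep A$ and the product of the last two factors lies in $A[u]$. The square roots of a unit of $A$ lie in $A$, so $y_1y_2$ and $y_1+y_2$ belong to $A$. If $w_1\neq w_2$, then Hensel's lemma also gives $y_1,y_2\in A$.

The quadratic form $N(g)=-2I(g^2)$ satisfies $N(\ep)=-2\lambda w_1w_2\neq0$. So on $\ep A$ it depends only on $g$ modulo $\ep^2$, and it vanishes exactly on $\ep^2A$. We will find $\lambda$ by computing $N(\ep)$ from
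\begin{equation}\label{eps}
\ep=p_1-\xi=2(w_1n_1+w_2n_2)+n_1^2+n_2^2+\nu.
\end{equation}

We have $\cL_0=1+\nu t^2/3-\nu^2t^4/45$. The equation $I(\cL_0)=t^2$ gives $I(\nu)=3$ and $N(\nu)=0$, so $\nu\in\ep^2A$. Now \eqref{Ieq} becomes
\[
I\big(\coth(ty_1)\coth(ty_2)\big)+t^2\coth(tw_1)\coth(tw_2)=t^2.
\]
Expand the cotangents for $t\to+\infty$ and compare the coefficients of $e^{-2\omega t}$ for $\omega\neq0$. Call the set of $(i,j)\in\Z^2$ with $|i|w_1+|j|w_2=\omega$ the \emph{level} $\omega$. Summing over it, we get
\begin{equation}\label{level}
\sum_{(i,j)}\Big(I\big(e^{-2t(|i|n_1+|j|n_2)}\big)+t^2\Big)=0.
\end{equation}
The coefficient of $t^2$ says that \emph{$N(|i|n_1+|j|n_2)$ has mean $1$ on every non-empty level $\omega\neq0$.}

Suppose that $w_1\neq w_2$, say $\operatorname{Re}w_1<\operatorname{Re}w_2$. The level $w_1$ gives $N(n_1)=1$. As $N(2n_1)=4$, the level $2w_1$ must contain more than $(\pm2,0)$. Hence $w_2=2w_1$ and $N(n_2)=-2$. So $n_2\equiv\theta n_1$ modulo $\ep^2$, where $\theta^2=-2$. By \eqref{eps} we have $N(\ep)=4w_1^2(1+2\theta)^2$, and therefore $\lambda=-(1+2\theta)^2$.

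Suppose that $w_1=w_2=w$, and put $\sigma=n_1+n_2$ and $\tau=n_1n_2$, both of which lie in $\ep A$. The level $w$ gives $N(n_1)+N(n_2)=2$. The level $2w$ consists of the eight points $(\pm2,0)$, $(0,\pm2)$, $(\pm1,\pm1)$ and gives $16+4N(\sigma)=8$, that is, $N(\sigma)=-2$. The coefficient of $t^4$ in \eqref{level} for the level $w$ gives $0=I(n_1^4+n_2^4)=I(2\tau^2)$, so $\tau\in\ep^2A$. By \eqref{eps} we have $\ep\equiv2w\sigma$ modulo $\ep^2$. Hence $N(\ep)=-8w^2$ and $\lambda=4$.
\end{proof}

\subsection{Proof of the main theorem}\label{mainproof}
From here on $\lambda$ is again an indeterminate.

\begin{thm}\label{algebraic}
There are a non-zero polynomial $D\in\Q[\lambda]$ and an integer $m\geq1$ such that $D\,g^m\in J$ for each of the eight variables $g$ of $S$.
\end{thm}
\begin{proof}
Embed $\Q(\lambda)$ in $\C$ by sending $\lambda$ to a transcendental number. A cubic has a simple root or a triple root, so by Propositions~\ref{simple} and~\ref{triple} the origin is the only zero of $J$ in $\C^8$. By the Nullstellensatz, a power of each variable lies in the ideal generated by $J$ over $\Q(\lambda)$. It remains to clear denominators.
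\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $M\simeq\HH P^2$. Proposition~\ref{model} gives a ring homomorphism $S\to H^*(\B\Diff^+(M))$ that sends $\lambda$ to $\int_Mp_1^2$ and whose image contains $R^*(M)$. It sends $K_k$ to $\kappa_{L_k}$, so it annihilates $J$ by Theorem~\ref{FST}. If $\int_Mp_1^2$ is not a root of $D$, then the images of the eight variables are nilpotent by Theorem~\ref{algebraic}. In that case $R^*(M)$ is finite-dimensional over $\Q$, and so $\Kdim R^*(M)=0$. The polynomial $D$ has finitely many roots, and each is the Pontrjagin number of at most one diffeomorphism type \cite[Cor.\,B]{KS07}.
\end{proof}

\section{Torus actions and the exceptional values}\label{exceptions}

The number $4$, which appeared at the end of the proof of Proposition~\ref{triple}, is the Pontrjagin number of the standard $\HH P^2$. It must be a root of $D$, because the linear torus actions on $\HH P^2$ show that $\Kdim R^*(\HH P^2)>0$, see \cite[Cor.\,B]{RW18} and \cite[Sect.\,5]{Pri23}. Prigge suspects that this is the only exception to Theorem~\ref{A}. Our argument, like his, does not determine the exceptional set. To settle the question along the present lines, one would have to show that the constant $\rho$ in Proposition~\ref{simple} is always $4$. For weights that come from a circle action with three fixed points, this follows from Kustarev's classification \cite{Kus14}.

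\end{document}
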